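\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\sY}{{\mathsf Y}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\perm}{perm}
\allowdisplaybreaks

\begin{document}

\title{Infinite cycles and Bose--Einstein condensation\\
in Feynman's model of interacting bosons}
\author{Claude}
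\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatial random permutation $(\sX,\sigma)$ with weight
\[
W(\sX)\,\exp\Bigl\{-\alpha\sum_{x\in\sX}\|x-\sigma(x)\|^2\Bigr\},
\]
where $W$ is an interaction between the points. Feynman (1953) proposed it as a
model of liquid helium, with the transition given by the appearance of long
cycles. Penrose and Onsager (1956) argued that this transition is
Bose--Einstein condensation. We prove that infinite cycles have positive
density if and only if the one-particle density matrix has off-diagonal long
range order, that is, if and only if there is condensation in the generalized
sense. The result holds in every dimension, at every temperature and fugacity,
and for every locally stable interaction that is repulsive at short distances.
For hard spheres in dimension $d\ge3$ at large fugacity, we show that both
phenomena occur at low temperature and that neither occurs at high temperature.
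\end{abstract}

\section{Introduction}

A Bose gas at positive temperature can be represented by a random set of points
together with a random permutation of that set. For the free gas on the torus
$\Lambda=\R^d/L\Z^d$, a finite set $\sX\subset\Lambda$ and a permutation
$\sigma$ of $\sX$ have weight $\lambda^{|\sX|}\prod_{x\in\sX}p(x,\sigma(x))$.
Here $\lambda$ is the fugacity,
\begin{equation}\label{p}
p(x,y):=\Bigl(\frac\alpha\pi\Bigr)^{d/2}\sum_{j\in\Z^d}e^{-\alpha\|x-y+Lj\|^2},
\end{equation}
and $\alpha$ is proportional to the temperature. S\"ut\H{o} \cite{S1,S2} proved
that this gas condenses exactly when $\sigma$ has infinite cycles in the
thermodynamic limit. Armend\'ariz, Ferrari and Yuhjtman \cite{AFY} constructed
the model in infinite volume, where the finite cycles form a loop soup and the
excess density is carried by random interlacements. These results rely on the
product structure of the weight, which an interaction destroys.

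The representation was nevertheless introduced for an interacting system.
Feynman \cite{F} argued that the forces between helium atoms have two effects.
They change the mass, that is, the value of $\alpha$, and they produce a weight
$W(\sX)$ that keeps the atoms apart. In the grand-canonical ensemble,
\emph{Feynman's model} is the probability measure
\begin{equation}\label{model}
\mu_L(d\sX,\sigma):=\frac1{Z_L}\,W(\sX)\prod_{x\in\sX}p(x,\sigma(x))\,d\sX,
\qquad d\sX:=\sum_{N\ge0}\frac1{N!}\,dx_1\cdots dx_N ,
\end{equation}
where the fugacity is included in $W$. The corresponding state on the bosonic
Fock space is $Z_L^{-1}W^{1/2}e^{\Delta/4\alpha}W^{1/2}$. Its one-particle
density matrix is
\begin{equation}\label{K}
K_L(x,y):=\frac1{Z_L}\int\sqrt{W(x\sY)\,W(y\sY)}\;\perm(x\sY;y\sY)\,d\sY .
\end{equation}
Here $x\sY$ is the list $\sY$ with the point $x$ added, and $\perm(\sX;\sY)$ is
the permanent of the matrix $(p(x,y))_{x\in\sX,\,y\in\sY}$. Feynman identified
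the transition of helium with the appearance of long cycles under
\eqref{model}. Penrose and Onsager \cite{PO} defined condensation through the
one-particle density matrix, and argued heuristically that in Feynman's model
it is present below that transition and absent above it.

In this paper we prove that the two criteria agree. We assume that $W=W_L\ge0$
is measurable and translation invariant, that $W(\emptyset)=1$, and that for
some $a,b,z>0$ independent of $L$,
\begin{equation}\label{H}
W(x\sX)\le z\,e^{-b\,n_{B(x,a)}(\sX)}\,W(\sX)\qquad\text{for all }x,\ \sX .
\end{equation}
We write $n_A(\cdot)$ for the number of points in $A$, and $B(x,a)$ for the
closed ball. Condition \eqref{H} holds for nonnegative pair potentials that are
bounded away from zero near the origin. It also holds for a hard core with an
attractive tail dominated by an integrable decreasing function of the distance.
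Many-body interactions are allowed, and nothing is assumed about the strength
of the interaction or the decay of correlations.

Let $\ell(x)$ be the number of points in the cycle of $x$, and let $N_L(q)$ be
the mean number of particles with momentum $q\in\frac{2\pi}L\Z^d$. Set
\[
\rho_L(k):=\frac1{L^d}E\,\#\{x\in\sX:\ell(x)>k\},\qquad
N_L(q):=\int_\Lambda K_L(x,0)e^{-iq\cdot x}dx,\qquad
\nu_L:=\frac1{L^d}\sum_qN_L(q)\,\delta_q .
\]
We let $L\to\infty$ along a sequence such that $\rho_L(k)$ has a limit
$\rho(k)$ for each $k$, and $\nu_L$ has a vague limit $\nu$. The density is
bounded by Lemma \ref{moments} below, so every sequence has such a subsequence.
The \emph{density of infinite cycles} and the \emph{condensate density} are
\begin{equation}\label{orders}
\rho_\infty:=\lim_{k\to\infty}\rho(k),\qquad \rho_0:=\nu(\{0\}).
\end{equation}
The first is S\"ut\H{o}'s order parameter. The second is the generalized
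condensate density of \cite{BLP}; it equals the spatial average of
$K_L(x,y)$ at large distances, see \eqref{odlro}. Finally, with $Q_R:=[0,R)^d$
and $1\le R\le L$, let
\begin{equation}\label{tau}
\tau_L(R):=\frac1{R^{2d}}\,E\sum_{\gamma}n_{Q_R}(\gamma)^2 ,
\end{equation}
where the sum runs over the cycles $\gamma$ of $\sigma$. Our main theorem is
the following.

\begin{Theorem}\label{t1}
Let $d\ge1$, $\alpha>0$, and let $W$ satisfy \eqref{H}. The following are
equivalent.
\begin{itemize}
\item[(a)] There are infinite cycles: $\rho_\infty>0$.
\item[(b)] There is a condensate: $\rho_0>0$.
\item[(c)] With positive probability one cycle fills a positive fraction of a
large box, in the sense that
$\liminf_{R\to\infty}\liminf_{L\to\infty}\tau_L(R)>0$.
\end{itemize}
Moreover $\rho_\infty^4\le C\rho_0$, with $C=C(d,\alpha,a,b,z)$.
\end{Theorem}

The same estimates relate macroscopic cycles, which are measured by
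$\tau_L(L)$, to the occupation of the zero momentum state.

\begin{Theorem}\label{t2}
Under \eqref{H} we have $\tau_L(L)\le C(N_L(0)/L^d)^{1/2}+C/L$. Conversely, if
$N_L(0)/L^d\to\rho_0>0$, then $\liminf_L\tau_L(L)>0$.
\end{Theorem}

Both phases occur for hard spheres. In this case $W(\sX)=\lambda^{|\sX|}$ if
all distances between points of $\sX$ exceed $1$, and $W(\sX)=0$ otherwise.

\begin{Theorem}\label{t3}
Let $d\ge3$. There are $\lambda_0,\alpha_0,\alpha_1\in(0,\infty)$, depending
only on $d$, such that for hard spheres with fugacity $\lambda\ge\lambda_0$ the
following holds. If $\alpha\le\alpha_0$, then $\liminf_LN_L(0)/L^d>0$ and
$\rho_\infty>0$. If $\alpha\ge\alpha_1$, then $\rho_0=\rho_\infty=0$.
\end{Theorem}

Theorems \ref{t1} and \ref{t2} are obtained from Propositions \ref{upper},
\ref{long} and \ref{lower}, and Theorem \ref{t3} from Proposition \ref{lro}. To
our knowledge, neither implication between (a) and (b) was known for
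\eqref{model} with a short range interaction.

Infinite cycles have been studied in mean field gases by Benfatto, Cassandro,
Merola and Presutti \cite{BCMP} and by Dorlas, Martin and Pul\'e \cite{DMP},
and in models with cycle weights by Betz and Ueltschi \cite{BU1,BU2}. For
lattice permutations and dimers, long range order has been proved by reflection
positivity, see Taggi \cite{T} and Quitmann and Taggi \cite{QT}; general
weights are considered by Klippel, Taggi and Wu \cite{KTW}. In \cite{QT} long
loops are deduced from monomer correlations by switching along paths. We use
operations of this kind, and the inequality \eqref{switch} is a standard
consequence of the alternating path argument, as in Heilmann and Lieb
\cite{HL}. The main new step is an entropy argument, Lemma \ref{half}, which
shows that two edges lying on long cycles belong to the same cycle with
probability $1/2$. This is the value predicted by the split--merge heuristics
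for the Poisson--Dirichlet law \cite{GUW}.

Feynman's model is an approximation to the Gibbs state of a Schr\"odinger
Hamiltonian, in which the interaction acts along whole Brownian bridges. Our
theorems do not cover that state. For it, Ueltschi \cite{U} argued that a
crystal may have infinite cycles and no condensate. Theorem \ref{t1} shows that
Feynman's model has no such phase. A preprint of S\"ut\H{o} \cite{S3} asserts
the equivalence for Hamiltonians with pair potentials of positive type, which
excludes hard cores, and K\"onig \cite{Ko} describes the general question as
unsettled. Condensation of the dilute hard sphere Hamiltonian at low
temperature is proved in \cite{OAI}. The low temperature part of Theorem
\ref{t3} follows the strategy of that paper, which becomes much shorter for
Feynman's model. It uses the unpredictable paths of Benjamini, Pemantle and
Peres \cite{BPP}, applied to perturbed point sets as in Peres and Sly
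\cite{PS}.

In \S\ref{s2} we attach a Gaussian field to the model and prove moment bounds.
In \S\ref{s3} we bound $\tau_L$ above by the density matrix, and in \S\ref{s4}
we bound it below by the density of infinite cycles. In \S\ref{s5} we construct
long cycles out of a condensate and prove Theorems \ref{t1} and \ref{t2}. Hard
spheres are treated in \S\ref{s6}.

\section{Open paths and the Gaussian field}\label{s2}

This section expresses $K_L$ as the covariance of a random field, and collects
the bounds needed later. The field is an interacting version of the Gaussian
field in the Cox representation of the boson point process, see \cite{AFY}.

From now on $L\ge1$ and $\|x-y\|$ is the distance on the torus. Until the end
of \S\ref{s5}, the constants $c,C>0$ depend only on $d,\alpha,a,b,z$ and on
their subscripts. The kernel $p$ is symmetric and positive definite, it
integrates to one, and
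\begin{equation}\label{gauss}
c\,e^{-\alpha\|x-y\|^2}\le p(x,y)\le C\,e^{-\alpha\|x-y\|^2}.
\end{equation}
Put $p_0:=p(x,x)$, $\perm(\sX):=\perm(\sX;\sX)$ and
$s(x):=\sum_{y\in\sX}p(x,y)$. Let $P_\sX$ and $E_\sX$ denote the law of
$\sigma$ given $\sX$ and its expectation. For $S,T\subset\sX$ of equal size,
define
\[
G(S;T):=\frac{\perm(\sX\setminus S;\sX\setminus T)}{\perm(\sX)} .
\]
The numerator is a sum over bijections $\sX\setminus S\to\sX\setminus T$. Each
of them consists of cycles and of disjoint \emph{open paths} that start in $T$
and end in $S$. For distinct $x_1,\dots,x_j$ and distinct $y_1,\dots,y_j$ in
$\sX$,
\begin{equation}\label{edges}
P_\sX\bigl(\sigma(x_i)=y_i,\ i\le j\bigr)
=G(\{x_i\}_{i\le j};\{y_i\}_{i\le j})\prod_{i\le j}p(x_i,y_i).
\end{equation}

Consider the centered circular complex Gaussian field $\phi$ on $\Lambda$ with
covariance $p$. By Wick's formula, the mean of
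$\prod_{x\in\sX}\phi(x)\prod_{y\in\sY}\bar\phi(y)$ is $\perm(\sX;\sY)$. Given
$\sX$, we sample $\phi$ from this Gaussian law weighted by
$\prod_{x\in\sX}|\phi(x)|^2/\perm(\sX)$. We denote the conditional expectation
by $\langle\cdot\rangle_\sX$, so that
\begin{equation}\label{wick}
\bigl\langle\phi(x_1)\cdots\phi(x_j)\,\bar\phi(y_1)\cdots\bar\phi(y_j)
\bigr\rangle_\sX
=\frac{\perm(x_1\cdots x_j\sX;\,y_1\cdots y_j\sX)}{\perm(\sX)}\ge0 .
\end{equation}
The joint expectation is $E$, and $\|\cdot\|_j$ is the corresponding $L^j$
norm. The joint law is translation invariant.

\begin{Lemma}[Open paths]\label{open}
The kernel $G$ is symmetric and positive semidefinite on the subsets of $\sX$
of size $j$, and $G\le p_0^{-j}$ on them. Also
$\langle|\phi(x)|^{2j}\rangle_\sX\le C_j(1+s(x))^{2j}$.
\end{Lemma}

\begin{proof}
By Wick's formula, $\perm(\sX)\,G$ is the Gram matrix of the variables
$\prod_{x\in\sX\setminus S}\phi(x)$. By \eqref{edges}, $p_0^{j}G(S;S)$ is the
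probability that all points of $S$ are fixed. The bound on $G$ now follows from
the Cauchy--Schwarz inequality. For the last claim, expand the permanent in
\eqref{wick} along the $j$ added rows and the $j$ added columns. Each of them
is matched either with an added one, giving a factor $p_0$, or with a point of
$\sX$, giving a sum bounded by $s(x)$. What remains is a value of $G$.
\end{proof}

\begin{Lemma}[Moments]\label{moments}
For every $j$, every cube $Q$ of side at most one and every $x$, the norms
$\|n_Q(\sX)\|_j$, $\|\sup_Qs\|_j$ and $\|\phi(x)\|_j$ are at most $C_j$.
\end{Lemma}

\begin{proof}
For fixed $L$, condition \eqref{H} gives $W(\sX)\le C^Ne^{-c_LN^2}$ with
$N=|\sX|$, while $\perm(\sX)\le N!\,p_0^N$. Hence $Z_L$ and all moments of $N$
are finite. Take $Q$ of side $\min\{1,a/\sqrt d\}$ and write $n_Q=n_Q(\sX)$. By
\eqref{gauss}, translation invariance and Minkowski's inequality,
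$\|\sup_Qs\|_j\le C\|n_Q\|_j$. Singling out one point of $\sX\cap Q$, and using
\eqref{H} and Lemma \ref{open}, we get
\begin{align*}
E\,n_Q^j&=\int_QE\Bigl[(n_Q+1)^{j-1}\,\frac{W(x\sX)}{W(\sX)}\,
\langle|\phi(x)|^2\rangle_\sX\Bigr]dx\\
&\le C\int_QE\bigl[(n_Q+1)^{j-1}e^{-bn_Q}(1+s(x))^2\bigr]dx
\le C_j\bigl(1+\|n_Q\|_3^2\bigr).
\end{align*}
The case $j=3$ bounds $\|n_Q\|_3$, and then all moments of $n_Q$ and $\sup_Qs$
are bounded. Lemma \ref{open} gives those of $\phi$.
\end{proof}

Let $Y_R:=\sum_{x\in\sX\cap Q_R}\sum_{y\in\sX\setminus Q_R}p(x,y)$. Summing
over unit cubes, Lemma \ref{moments} and \eqref{gauss} give
\begin{equation}\label{sums}
\Bigl\|\sum_{x\in\sX\cap Q_R}s(x)^j\Bigr\|_3\le C_jR^d\quad(j\ge0),\qquad
\|Y_R\|_2\le CR^{d-1}.
\end{equation}
Define $\chi_R(q):=|R^{-d}\int_{Q_R}e^{iq\cdot x}dx|^2$ and
\begin{equation}\label{odlro}
\bar K_L(R):=\frac1{R^{2d}}\iint_{Q_R\times Q_R}K_L=\int\chi_R\,d\nu_L ,
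\qquad\text{so that}\qquad
\lim_{R\to\infty}\lim_{L\to\infty}\bar K_L(R)=\rho_0 .
\end{equation}
The limit follows because $\chi_R$ is continuous, vanishes at infinity, and
tends to $\one_{\{0\}}$ as $R\to\infty$. Note that $\bar K_L(L)=N_L(0)/L^d$.

\begin{Lemma}[Density matrix]\label{dm}
Let $\psi(x):=\sqrt{W(x\sX)/W(\sX)}\,\phi(x)$. Then
$K_L(x,y)=E[\psi(x)\bar\psi(y)]$, and
\begin{equation}\label{GK}
E\sum_{x\ne y\in\sX\cap Q_R}G(x;y)\le z\,R^{2d}\,\bar K_L(R).
\end{equation}
\end{Lemma}

\begin{proof}
The first claim is \eqref{wick} with $j=1$. The left side of \eqref{GK} equals
\[
\frac1{Z_L}\iint_{Q_R\times Q_R}\int W(xy\sY)\perm(x\sY;y\sY)\,d\sY\,dx\,dy ,
\]
and $W(xy\sY)\le z\min\{W(x\sY),W(y\sY)\}\le z\sqrt{W(x\sY)W(y\sY)}$ by
\eqref{H}.
\end{proof}

\section{From cycles to the condensate}\label{s3}

Here we show that a cycle through two given points can be cut into open paths
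between them. We write $x\sim y$ when $x$ and $y$ belong to the same cycle.

\begin{Proposition}[Upper bound on the connectivity]\label{upper}
For $1\le R\le L$,
\[
\tau_L(R)\le C\,\bar K_L(R)^{1/2}+C/R .
\]
\end{Proposition}

\begin{proof}
We first note that for $y\ne v$ and $x\ne u$ in $\sX$,
\begin{equation}\label{switch}
G(\{y,v\};\{x,u\})\le G(y;x)\,G(v;u)+G(y;u)\,G(v;x).
\end{equation}
To see this, regard bijections as matchings between rows and columns.
Superpose a perfect matching and a matching that misses the rows $y,v$ and the
columns $x,u$. The alternating path that starts at row $y$ begins and ends with
an edge of the perfect matching. It therefore has odd length, and ends at
column $x$ or column $u$. Exchanging the two matchings along this path is
injective and preserves the product of the weights. The resulting pairs are
counted by the right side of \eqref{switch}.

Let $x\ne y$ and $x\sim y$. If $\sigma(y)\neq x$, put $u=\sigma^{-1}(x)$ and
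$v=\sigma(y)$. Delete the arrows $u\to x$ and $y\to v$, and reverse the arc
from $v$ to $u$. This leaves open paths from $x$ to $y$ and from $u$ to $v$.
The map is injective for given $u,v$, and the reversal does not change the
weight because $p$ is symmetric. Hence
\begin{align*}
P_\sX(x\sim y)
&\le p(y,x)G(y;x)+\sum_{u,v\in\sX\setminus\{x,y\}}
p(u,x)\,p(y,v)\,G(\{y,v\};\{x,u\})\\
&\le \frac1{p_0}\Bigl(p(x,y)+s(x)s(y)G(x;y)
+s(x)\sum_{v\ne x}p(y,v)G(x;v)\Bigr),
\end{align*}
by \eqref{switch} and Lemma \ref{open}. Sum over $x,y\in\sX\cap Q_R$, and
separate the terms with $v\notin Q_R$. With all sums over $\sX\cap Q_R$, we get
\[
\sum_{x,y}P_\sX(x\sim y)\le n_{Q_R}(\sX)+C(1+Y_R)\sum_xs(x)
+C\sum_{x\ne y}s(x)s(y)G(x;y).
\]
The mean of the left side is $R^{2d}\tau_L(R)$. By \eqref{sums}, the first two
terms on the right have mean at most $CR^{2d-1}$. By the Cauchy--Schwarz
inequality and $G\le1/p_0$, the last one has mean at most
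\[
C\Bigl(E\sum_{x\ne y}G(x;y)\Bigr)^{1/2}\Bigl\|\sum_xs(x)^2\Bigr\|_2
\le CR^{2d}\,\bar K_L(R)^{1/2},
\]
where we used \eqref{GK} and \eqref{sums}.
\end{proof}

\section{Long cycles}\label{s4}

A positive density of long cycles could in principle be made of many thin
cycles, each with a negligible share of a large box. In this section we exclude
this possibility. The idea is to forget orientations. An unoriented cycle has
weight $2$, so the way in which two edges are reconnected depends on how their
endpoints are joined far away. On the other hand, long cycles are too few for
this weight to affect local statistics. The two facts together determine the
probability that the two edges lie on the same cycle.

Let $\omega$ be the multigraph with one edge $\{x,\sigma(x)\}$ for each
$x\in\sX$. Given $\sX$, its probability is proportional to
\begin{equation}\label{unor}
2^{\#\{\text{cycles of $\omega$ with at least three points}\}}
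\prod_{\{x,y\}\in\omega}p(x,y).
\end{equation}
A \emph{quadruple} is a set $A$ of four points of $\sX$. It is \emph{matched}
if exactly two edges of $\omega$ have both ends in $A$, and these edges cover
$A$. They then form a perfect matching $\xi_A$ of $A$. Deleting $\xi_A$ from
the cycles that meet $A$ leaves two paths, and $A$ is \emph{$k$-long} if both
have at least $k$ edges. Put $\eps_A=1$ if $A$ lies in one cycle, and
$\eps_A=-1$ if it meets two. For $k\ge3$ define
\[
D_k:=\sum_{A\subset Q_R,\ A\ k\text{-long}}\eps_A .
\]

\begin{Lemma}[One cycle or two]\label{half}
For every $R\ge1$,
$\ \lim_{k\to\infty}\limsup_{L\to\infty}|E\,D_k|=0$.
\end{Lemma}

\begin{proof}
\emph{A sparse family of quadruples.} Fix an integer $\kappa\ge4$ and
$\delta\in(0,1)$. Place $J=\lfloor L/R\rfloor^d$ disjoint translates of $Q_R$
in $\Lambda$. In each of these boxes that contains at most $\kappa$ points,
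select at most one quadruple, each quadruple having probability
$\delta\kappa^{-4}$. Given $\sX$, the selections are independent of each other
and of $\sigma$. A given box has a selected quadruple with probability at most
$\delta$.

Let $\omega'$ be $\omega$ with the edges $\xi_A$ deleted, for all selected
matched $A$. These quadruples can be recognized in $\omega'$, since their
points are those of degree one. Adding to $\omega'$ any perfect matchings of
them gives a configuration with the same $\omega'$. Call such a quadruple
\emph{isolated} if the four paths of $\omega'$ that start from its points all
have at least $k$ edges.

Let $\cF$ be generated by $\sX$, the selection, $\omega'$, and the matchings
$\xi_A$ of the selected matched quadruples that are not isolated. Let $\pi_A$
be the law on the three perfect matchings of $A$ that is proportional to the
product of $p$ over the two edges. By \eqref{gauss}, $\pi_A\ge c_R$. By
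\eqref{unor}, the conditional law of $(\xi_A)_{A\text{ isolated}}$ given $\cF$
is proportional to
\begin{equation}\label{cond}
2^{\cN}\prod_{A\text{ isolated}}\pi_A(\xi_A),
\end{equation}
where $\cN$ is the number of cycles that meet an isolated quadruple.

\smallskip
\emph{An identity for one quadruple.} Fix an isolated $A$, and condition on
$\cF$ and on all the other matchings. The two paths joining the points of $A$
define a perfect matching $\eta$ of $A$. We have $\eps_A=-1$ exactly when
$\xi_A=\eta$, and in that case there is one more cycle. So $\xi_A=\xi$ has
conditional probability $\pi_A(\xi)(1+\one_{\{\xi=\eta\}})/(1+\pi_A(\eta))$.
The conditional means of $\eps_A$ and of $1/\pi_A(\xi_A)$ are therefore
\[
\frac{1-3\pi_A(\eta)}{1+\pi_A(\eta)}\qquad\text{and}\qquad
\frac4{1+\pi_A(\eta)},
\]
and they differ by $3$ for every $\eta$. If $m_A$ is the law of $\xi_A$ given
$\cF$ alone, it follows that
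\begin{equation}\label{ident}
E[\eps_A\,|\,\cF]=\sum_\xi\frac{m_A(\xi)-\pi_A(\xi)}{\pi_A(\xi)} .
\end{equation}

\smallskip
\emph{Entropy.} The total mass of \eqref{cond} is at least one. So the relative
entropy of the conditional law with respect to $\prod_A\pi_A$ is at most
$\log2\,E[\cN\,|\,\cF]$. Relative entropy with respect to a product measure is
superadditive, hence
\[
\sum_{A\text{ isolated}}H(m_A\,|\,\pi_A)\le E[\cN\,|\,\cF].
\]
By \eqref{ident} and Pinsker's inequality,
$|E[\eps_A|\cF]|\le C_R\,H(m_A|\pi_A)^{1/2}$. The mean number of isolated
quadruples is at most $\delta J$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{ent}
\Bigl|E\sum_{A\text{ isolated}}\eps_A\Bigr|\le C_R\,(\delta J)^{1/2}(E\,\cN)^{1/2}.
\end{equation}
Let $M>k$. Every cycle counted by $\cN$ has more than $k$ points. At most
$|\sX|/M$ cycles have more than $M$ points. Each of the other cycles counted by
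$\cN$ contains a selected point $x$ with $k<\ell(x)\le M$. Therefore
\begin{equation}\label{count}
E\,\cN\le L^d\bigl(C/M+\delta(\rho_L(k)-\rho_L(M))\bigr).
\end{equation}

\smallskip
\emph{Removing the selection.} Isolated quadruples are $k$-long. If a selected
$k$-long quadruple is not isolated, then a quadruple selected in another box
contains one of the first $k$ points along one of its four paths. Given
$(\sX,\sigma)$ and the first quadruple, this has probability at most
$4k\delta$. So replacing ``isolated'' by ``selected and $k$-long'' changes the
left side of \eqref{ent} by at most $4k\delta^2J$. By translation invariance,
\[
E\sum_{A\text{ selected, }k\text{-long}}\eps_A
=\delta\kappa^{-4}J\,E\bigl[D_k\one_{\{n_{Q_R}(\sX)\le\kappa\}}\bigr].
\]
Insert \eqref{count} in \eqref{ent}, divide by $\delta\kappa^{-4}J$, and use
$L^d\le(2R)^dJ$. Letting $L\to\infty$, then $M\to\infty$, and then
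$\delta\to0$, we obtain
\[
\limsup_{L\to\infty}\bigl|E\bigl[D_k\one_{\{n_{Q_R}(\sX)\le\kappa\}}\bigr]\bigr|
\le C_R\,\kappa^4\,(\rho(k)-\rho_\infty)^{1/2}.
\]
Since $|D_k|\le n_{Q_R}(\sX)^4$, dropping the indicator costs at most
$C_R/\kappa$, by Lemma \ref{moments}. Now let $k\to\infty$ and then
$\kappa\to\infty$.
\end{proof}

\begin{Proposition}[Long cycles are not thin]\label{long}
We have
\[
\liminf_{R\to\infty}\liminf_{L\to\infty}\tau_L(R)\ge\tfrac12\,\rho_\infty^2 .
\]
\end{Proposition}

\begin{proof}
Let $\cE$ be the set of $x\in\sX\cap Q_R$ with $\sigma(x)\in Q_R$ and
$\ell(x)>k$. Let $I_+$ be the number of unordered pairs of points of $\cE$ on
the same cycle, and $I_-$ the number on different cycles. Through
$\{x,y\}\mapsto\{x,\sigma(x),y,\sigma(y)\}$, the pairs counted by $I_-$
correspond to the $k$-long quadruples in $Q_R$ with $\eps_A=-1$. Those with
$\eps_A=1$ come from distinct pairs counted by $I_+$. Thus $I_-\le I_+-D_k$,
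and
\[
|\cE|^2=|\cE|+2I_++2I_-\le|\cE|+4I_+-2D_k\le2\sum_\gamma n_{Q_R}(\gamma)^2-2D_k .
\]
By \eqref{edges}, Lemma \ref{open} and \eqref{sums},
$E|\cE|\ge R^d\rho_L(k)-E\,Y_R/p_0\ge R^d(\rho_L(k)-C/R)$. Take expectations,
use Jensen's inequality, and let $L\to\infty$ and then $k\to\infty$. Lemma
\ref{half} gives $\liminf_L\tau_L(R)\ge\frac12(\rho_\infty-C/R)_+^2$.
\end{proof}

The constant $1/2$ is the one given by the Poisson--Dirichlet law of the free
gas \cite{S2,BU2}.

\section{From the condensate to cycles}\label{s5}

Long range order of $\psi$ gives weight to one long open path. We show that it
also gives weight to two paths running in the same direction. Reversing one of
them and joining their ends produces a cycle. We then prove Theorems \ref{t1}
and \ref{t2}.

\begin{Proposition}[Lower bound on the connectivity]\label{lower}
For $\eta>0$ and $1\le r,R\le L$,
\begin{equation}\label{low}
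\bar K_L(r)^2\le C\Bigl(\int\chi_r(1-\chi_R)\,d\nu_L\Bigr)^{1/2}+\eta
+C_{r,\eta}\bigl(\tau_L(R)+R^{-d}\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Psi_x$ and $\Phi_x$ be the averages of $\psi$ and $\phi$ over $x+Q_r$. By
\eqref{H} and Lemma \ref{moments}, their moments are bounded uniformly in $r$
and $L$. Put $F(x,y):=E[\Psi_x^2\,\bar\Psi_y^2]$. Since $\psi/\phi$ is a
function of $\sX$ with values in $[0,\sqrt z]$, formula \eqref{wick} shows that
\begin{equation}\label{FPhi}
0\le F(x,y)\le z^2\,E\bigl\langle\Phi_x^2\,\bar\Phi_y^2\bigr\rangle_\sX .
\end{equation}

\emph{Two paths.} By translation invariance and the Cauchy--Schwarz inequality,
\[
F(x,y)=E|\Psi_0|^4-\tfrac12E\bigl[|\Psi_x-\Psi_y|^2|\Psi_x+\Psi_y|^2\bigr]
\ge\bar K_L(r)^2-C\|\Psi_x-\Psi_y\|_2 .
\]
By Lemma \ref{dm},
$\|\Psi_x-\Psi_y\|_2^2=\int\chi_r(q)|e^{iq\cdot x}-e^{iq\cdot y}|^2\nu_L(dq)$.
Averaging over $x,y\in Q_R$ and using Jensen's inequality,
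\begin{equation}\label{Flow}
\frac1{R^{2d}}\iint_{Q_R\times Q_R}F\ge\bar K_L(r)^2
-C\Bigl(\int\chi_r(1-\chi_R)\,d\nu_L\Bigr)^{1/2}.
\end{equation}

\emph{Closing the paths.} Let $w_x(u)$ be the average of $p(\cdot,u)$ over
$x+Q_r$, so that $w_x(u)\le C_re^{-\alpha\|u-x\|^2/2}$. Expand the permanent
\eqref{wick} for $\langle\Phi_x^2\bar\Phi_y^2\rangle_\sX$ along its two added
rows and two added columns. The terms in which an added row is matched with an
added column have mean at most $C_re^{-\alpha\|x-y\|^2/2}$. The other terms sum
to
\begin{equation}\label{four}
\sum_{u_1\ne u_2}\ \sum_{v_1\ne v_2}
w_x(u_1)w_x(u_2)w_y(v_1)w_y(v_2)\;G(\{v_1,v_2\};\{u_1,u_2\}),
\end{equation}
with all four points in $\sX$. We have $G\le p_0^{-2}$ here. By Lemma
\ref{moments}, we can thus choose $D=D(r,\eta)$ so that, whenever
$\|x-y\|>2D$, all contributions to the right side of \eqref{FPhi} add up to at
most $\eta$, except for the terms of \eqref{four} with $u_1,u_2\in B(x,D)$ and
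$v_1,v_2\in B(y,D)$.

In these terms the four points are distinct. A bijection counted by $G$ has a
path from $u_1$ to some $v_i$, and a path from $u_2$ to the other point $v_j$.
Reverse the second path, and add the arrows $v_i\to v_j$ and $u_2\to u_1$. The
result is a permutation $\sigma$ with $u_1\sim v_1$, and the weight has been
multiplied by $p(u_1,u_2)p(v_1,v_2)\ge c_D$. Given $u_1$, $v_1$ and $\sigma$,
there are at most two preimages, because $u_2=\sigma^{-1}(u_1)$ and
$v_2=\sigma^{\pm1}(v_1)$. Therefore, for $\|x-y\|>2D$,
\[
F(x,y)\le\eta+C_{r,\eta}\,E\sum_\gamma n_{B(x,D)}(\gamma)\,n_{B(y,D)}(\gamma).
\]
For the remaining pairs we use $F\le C$. Integrate over $x,y\in Q_R$. The
$D$-neighborhood of $Q_R$ is covered by $C_D$ translates of $Q_R$, so the left
side of \eqref{Flow} is at most $\eta+C_{r,\eta}(\tau_L(R)+R^{-d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Proposition \ref{long} shows that (a) implies (c). Proposition \ref{upper} and
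\eqref{odlro} show that (c) implies (b). Together they give
$\frac12\rho_\infty^2\le C\rho_0^{1/2}$.

Assume (b). In \eqref{low}, let $L\to\infty$ and then $R\to\infty$. The limit
of the left side is at least $\rho_0^2$. The integral tends to
$\int_{q\ne0}\chi_r\,d\nu$, which vanishes as $r\to\infty$. Take $r$ so large
that the first term on the right has limit at most $\rho_0^2/4$, and take
$\eta=\rho_0^2/4$. This proves (c).

Finally, let $n$ be the number of points in $Q_R$, and $n'$ the number of these
with $\ell(x)>k$. Then
$\sum_\gamma n_{Q_R}(\gamma)^2\le kn+nn'\le kn+n^{3/2}(n')^{1/2}$. By
\eqref{sums}, $\tau_L(R)\le CkR^{-d}+C\rho_L(k)^{1/2}$. Letting $L$, $R$ and
$k$ tend to infinity in this order shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first claim is Proposition \ref{upper} with $R=L$. For the second, take
$R=L$ in \eqref{low}. On the support of $\nu_L$ we have $\chi_L=\one_{\{0\}}$,
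so the integral equals $\bar K_L(r)-N_L(0)/L^d$. By hypothesis it tends to
$\int_{q\ne0}\chi_r\,d\nu$. Choose $r$ and $\eta$ as in the previous proof.
\end{proof}

\begin{Remark}\label{quenched}\rm
The proofs also apply to the quenched model. Let $\sX$ have any translation
invariant law on $\Lambda$ for which the moments of $n_Q(\sX)$ are bounded
uniformly in $L$, for instance a Poisson process or a randomly shifted lattice,
and let $\sigma$ have law $P_\sX$. Take $\psi=\phi$ and
$K_L(x,y)=E[\phi(x)\bar\phi(y)]$, which is the mean weight of an open path from
$x$ to $y$. Expanding \eqref{wick} gives
\begin{equation}\label{two}
\langle\phi(x)\bar\phi(y)\rangle_\sX=p(x,y)+\sum_{u,v\in\sX}p(x,u)\,p(v,y)\,G(v;u).
\end{equation}
Since $\int_{Q_R}p(x,u)\,dx\ge c$ for $u\in Q_R$, this yields \eqref{GK} with a
constant in place of $z$. Nothing else about $W$ was used in
\S\S\ref{s3}--\ref{s5}, so Theorems \ref{t1} and \ref{t2} hold in this setting.
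\end{Remark}

\section{Hard spheres}\label{s6}

This section proves Theorem \ref{t3}. At high temperature the argument is
immediate. For $\alpha\ge1$ we have $p(x,y)/p_0\le C_d\,e^{-\alpha\|x-y\|^2}$,
and the points are at distance more than one from each other. So
$\sum_{y\in\sX\setminus\{x\}}p(x,y)/p_0\le1/2$ for $\alpha\ge\alpha_1$. By
\eqref{edges} and Lemma \ref{open}, $P_\sX(\ell(x)>k)\le2^{-k}$. Hence
$\rho_\infty=0$, and $\rho_0=0$ by Theorem \ref{t1}.

For low temperature we rescale lengths so that $\alpha=1$. The fugacity is
unchanged, and the spheres now have a small diameter $a$. In the rest of the
section, constants depend only on $d$, and $L$ is large.

\subsection{Paths of good cells}

Divide $\Lambda$ into cubic cells of side $L/\lfloor L\rfloor$, which we regard
as the vertices of a discrete torus with the sup distance $|\cdot|$. Let $m$ be
the largest integer such that $2m$ balls of radius $a$ have total volume at
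most $1/4$. Then $m\to\infty$ as $a\to0$, and a cell contains at most $Cm$
points. A cell is \emph{good} if it contains at least $m/2$ points $x$ with
$\|x-\sigma(x)\|\le D$, and \emph{bad} otherwise.

\begin{Lemma}[Bad cells]\label{bad}
There are $\lambda_0$ and $D$, depending only on $d$, such that for
$\lambda\ge\lambda_0$, small $a$, and every set $A$ of cells,
\[
P(\text{all cells of $A$ are bad})\le\beta^{|A|},\qquad\beta:=2e^{-m/8}.
\]
\end{Lemma}

\begin{proof}
Suppose that every cell of $A$ has fewer than $m$ points. Add $m$ points to
each of these cells, at distance more than $a$ from its boundary. Each new
point has available volume at least $1/4$. Permuting the new points of each
cell among themselves shows that $\perm(\sX)$ is multiplied by at least
$(m!\,c^m)^{|A|}$. The factorials cancel those in $d\sX$. Each final
configuration arises in at most $4^{m|A|}$ ways. So the probability of this
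event is at most $(16/c\lambda)^{m|A|}$, which is at most $e^{-m|A|}$ for
$\lambda\ge\lambda_0$.

Next fix $\sX$. For sequences of cells $\vec S=(S_1,\dots,S_j)$ and
$\vec T=(T_1,\dots,T_j)$, let $g(\vec S,\vec T)$ be the sum of
$G(\{x_i\};\{y_i\})$ over distinct $x_i\in\sX\cap S_i$ and distinct
$y_i\in\sX\cap T_i$. By Lemma \ref{open}, $g$ is positive semidefinite. By
\eqref{edges}, $c^jg(\vec S,\vec S)$ is at most the mean number of tuples of
distinct points with $x_i,\sigma(x_i)\in S_i$, which is at most $(Cm)^j$. Hence
$g(\vec S,\vec T)\le(Cm)^j$ for all $\vec S,\vec T$. Let $Y$ be the number of
points in the cells of $A$ with $\|x-\sigma(x)\|>D$. By \eqref{edges} and
\eqref{gauss}, the $j$th factorial moment of $Y$ is at most $(\theta m|A|)^j$,
where $\theta\to0$ as $D\to\infty$. So $E_\sX2^Y\le e^{\theta m|A|}$, and for a
large fixed $D$ we get $P_\sX(Y\ge m|A|/2)\le e^{-m|A|/4}$.

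A bad cell has either fewer than $m$ points, or more than $m/2$ points that
jump farther than $D$. One of these alternatives holds for at least half of the
cells of $A$. Summing over the subsets of $A$ gives the claim.
\end{proof}

We use two known results.
\begin{itemize}
\item There is a random infinite path in $\Z^3$, starting at $0$ and with steps
in $\{e_1,e_2,e_3\}$, such that the number of edges shared by two independent
copies has a finite exponential moment \cite{BPP}.
\item Call two vertices of $\Z^d$ $*$-adjacent if their sup distance is one.
Let $\cC$ be finite and $*$-connected. Its \emph{exterior boundary} is the set
of vertices that are $*$-adjacent to $\cC$ and are joined to infinity by a
nearest neighbor path avoiding $\cC$. This set is nearest neighbor connected
\cite[Theorem 4]{Ti}.
\end{itemize}
The next lemma is a version of the point-to-point paths used in
\cite{AMMSS,GS}.

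\begin{Lemma}[Unpredictable paths]\label{eit}
There is $\eps\in(0,1)$ with the following property. For each $v\in2\Z^d$ there
is a random nearest neighbor path $\Gamma$ from $0$ to $v$, staying within
distance $C|v|$ of $0$, such that for an independent copy $\Gamma'$,
\[
E\exp\Bigl\{2\eps\sum_{u\in\Gamma,\,u'\in\Gamma'}e^{-|u-u'|}\Bigr\}\le C .
\]
\end{Lemma}

\begin{proof}
Let $V_i$ be the set of vertices at which the path of \cite{BPP} takes the step
$e_i$. Stop the path when one of its coordinates reaches $n$, exchange that
coordinate with the first one, and append the mirror image in the plane
$\{u_1=n\}$. This joins $0$ to $2ne_1$. Concatenating $d$ such pieces, moved by
lattice isometries, gives $\Gamma$. It is contained in the union of at most
$18d$ sets, each the image of some $V_i$ under a deterministic isometry.

For independent random sets $A$ and $B$, with independent copies $A'$ and $B'$,
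a sum over finite sets $I$ gives
\[
Ee^{t|A\cap B|}=\sum_I(e^t-1)^{|I|}P(I\subset A)P(I\subset B)
\le\bigl(Ee^{t|A\cap A'|}\,Ee^{t|B\cap B'|}\bigr)^{1/2}.
\]
For a small fixed $t>0$, the right side is at most $C$ whenever $A$ and $B$ are
isometric images of sets $V_i$. The double sum in the statement is at most
$\sum_we^{-|w|}\sum_{A,B}|A\cap(B+w)|$, where $A$ and $B$ run over the sets
covering $\Gamma$ and $\Gamma'$. The coefficients have a bounded sum, so
Jensen's inequality finishes the proof.
\end{proof}

\begin{Lemma}[Good paths]\label{good}
Let $\lambda\ge\lambda_0$ and let $a$ be small. Take $x,y\in\Lambda$ whose
cells differ by $v\in2\Z^d$, with $|v|\le cL$. There is an event $\cG$ of
probability at least $1/2$, on which there is a random self-avoiding nearest
neighbor path $\tilde\Gamma$ of good cells from the cell of $x$ to that of $y$,
such that
\[
E\bigl[\one_\cG\,e^{\eps|\tilde\Gamma\cap\tilde\Gamma'|}\bigr]\le C .
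\]
Here $\tilde\Gamma$ and $\tilde\Gamma'$ are conditionally independent copies
given $(\sX,\sigma)$.
\end{Lemma}

\begin{proof}
Call a \emph{clump} a connected component of bad cells, where cells at distance
at most $2$ count as adjacent. The $1$-neighborhoods $\bar\cC$ of distinct
clumps $\cC$ are disjoint. Let $\cG$ be the event that every clump has
$|\cC|\le L/100$ and is at distance more than $2|\cC|+2$ from the cells of $x$
and $y$. At most $C^j$ connected sets of $j$ cells contain a given cell, so
Lemma \ref{bad} gives $P(\cG)\ge1/2$ for small $\beta$.

Take $\Gamma$ from Lemma \ref{eit}, started at the cell of $x$ and independent
of $(\sX,\sigma)$. It stays within distance $L/10$ of its start, so on $\cG$ we
may work in $\Z^d$. The two end cells are good, and lie outside the bounding
box of every clump. Follow $\Gamma$. When it is about to enter a
$*$-component of bad cells, replace the part up to its last exit from that
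component by a path in the exterior boundary, which consists of good cells.
Continue in this way, and erase loops at the end. This defines $\tilde\Gamma$.
Each of its cells lies on $\Gamma$, or in a set $\bar\cC$ that meets $\Gamma$.
Hence
\[
|\tilde\Gamma\cap\tilde\Gamma'|\le|\Gamma\cap\Gamma'|
+3^d\sum_{\cC:\ \bar\cC\text{ meets }\Gamma\text{ and }\Gamma'}|\cC| .
\]
Fix $\Gamma$ and $\Gamma'$, sum over the possible families of clumps in this
formula, and apply Lemma \ref{bad}. We get
\[
E\bigl[\one_\cG\,e^{\eps|\tilde\Gamma\cap\tilde\Gamma'|}\,\big|\,\Gamma,\Gamma'\bigr]
\le\exp\Bigl\{\eps|\Gamma\cap\Gamma'|+\sum_{u\in\Gamma,\,u'\in\Gamma'}\
\sum_{\cC:\ u,u'\in\bar\cC}(\beta e^{3^d})^{|\cC|}\Bigr\},
\]
where $\cC$ now runs over all connected sets of cells. If $u,u'\in\bar\cC$,
then $|\cC|\ge\max\{1,|u-u'|/2\}$. So for small $\beta$ the inner sum is at
most $\eps e^{-|u-u'|}$, and Lemma \ref{eit} applies.
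\end{proof}

\subsection{Long range order}

\begin{Proposition}[Long range order]\label{lro}
For $\lambda\ge\lambda_0$, small $a$, and $x,y$ as in Lemma \ref{good}, we have
$E[\phi(x)\bar\phi(y)]\ge c$.
\end{Proposition}

\begin{proof}
\emph{Midpoints.} Let $h$ be the kernel \eqref{p} with $2\alpha$ in place of
$\alpha$, so that $p=h*h$. Write $\perm_h$ for permanents built from $h$. Then
\begin{equation}\label{cb}
\perm(x\sX;y\sX)=\int\perm_h(x\sX;\sU)\,\perm_h(y\sX;\sU)\,d\sU ,
\end{equation}
where $\sU$ has $|\sX|+1$ points. For an arrow $e=(u,v)$, let
$m_e(w):=h(u,w)h(w,v)/p(u,v)$, the density of the midpoint of a Brownian bridge
from $u$ to $v$. Given $(\sX,\sigma)$, take independent points $U_e$ with
density $m_e$, one for each arrow of $\sigma$ and one for the additional arrow
$e_0=(x,x)$. Let $f_x(\sU)$ be the density of the resulting set with respect to
$d\sU$, and define $f_y$ in the same way.

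Expanding $\perm_h(x\sX;\sU)^2$ gives a sum over two bijections
$x\sX\to\sU$. The first, followed by the inverse of the second, is a
permutation of $x\sX$. Keeping only the permutations that fix $x$, we find
\[
\perm_h(x\sX;\sU)^2\ge p_0\perm(\sX)\,E_\sX f_x(\sU).
\]
By \eqref{wick}, \eqref{cb} and the Cauchy--Schwarz inequality,
\begin{equation}\label{aff}
E[\phi(x)\bar\phi(y)]\ge p_0\,E\int\sqrt{f_xf_y}\,d\sU .
\end{equation}

\emph{Shifting along a path.} Fix $(\sX,\sigma)$ in $\cG$, and write $E'$ for
the expectation over the points $U_e$. Sample $\tilde\Gamma$. In each of its
cells choose, uniformly and independently, an arrow of length at most $D$ that
starts there. Call these arrows $e_1,\dots,e_j$ in order, put $e_{j+1}=(y,y)$,
and set
\[
\cL:=\prod_{i=0}^j\frac{m_{e_{i+1}}(U_{e_i})}{m_{e_i}(U_{e_i})} .
\]
Under the law weighted by $\cL$, the point $U_{e_i}$ has density
$m_{e_{i+1}}$, so the set $\sU$ has density $f_y$. The same is true for the
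average $\bar\cL$ of $\cL$ over the path and the arrows. Thus
$f_y/f_x=E'[\bar\cL\,|\,\sU]$. By Jensen's and H\"older's inequalities,
\begin{equation}\label{chi}
\int\sqrt{f_xf_y}\,d\sU\ge E'\bar\cL^{1/2}\ge(E'\bar\cL^2)^{-1/2}.
\end{equation}
If the endpoints of three arrows $e,e',e''$ are within a bounded distance of
each other, then $\int m_{e'}m_{e''}/m_e\le C_1$ by the Gaussian bounds on $h$;
we take $C_1\ge1$. Consider two independent choices $\cL$ and $\cL'$. An arrow
used by only one of them contributes the factor $1$ to $E'[\cL\cL']$, and a
shared arrow contributes at most $C_1$. The arrow $e_0$ is always shared. In a
common cell of the two paths, the chosen arrows coincide with probability at
most $2/m$. So, for small $a$,
\[
E\bigl[\one_\cG\,E'\bar\cL^2\bigr]
\le C_1\,E\bigl[\one_\cG\,(1+2C_1/m)^{|\tilde\Gamma\cap\tilde\Gamma'|}\bigr]\le C
\]
by Lemma \ref{good}. Since $P(\cG)\ge1/2$, Markov's inequality shows that the
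right side of \eqref{chi} exceeds a constant with probability at least $1/4$.
The claim follows from \eqref{aff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It remains to treat low temperature. Proposition \ref{lro} applies to a
positive fraction of all pairs $(x,y)$, and $E[\phi(x)\bar\phi(y)]\ge0$ for the
others. Integrate \eqref{two} over $x,y\in\Lambda$, and use $G\le1/p_0$ for the
terms $u=v$ and \eqref{GK} with $R=L$ for the rest. This gives
\[
cL^{2d}\le L^d+E|\sX|/p_0+\lambda\,L^dN_L(0).
\]
Since $|\sX|\le CmL^d$, we get $\liminf_LN_L(0)/L^d>0$. In particular
$\rho_0>0$, and Theorem \ref{t1} gives $\rho_\infty>0$.
\end{proof}

\section{Conclusions}

In Feynman's model, the set of temperatures and fugacities with infinite cycles
is the same as the set with a condensate, for every interaction satisfying
\eqref{H}. The proof does not need to know in which phase the positions are,
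so it applies at critical points, at phase coexistence and in crystals. For
hard spheres in dimension $d\ge3$, this set is neither empty nor everything.

Several questions are not answered here. We do not show that there is a single
critical temperature, and we do not treat the superfluid density. The
implication from (b) to (a) is not quantitative. Nor do we show that a
generalized condensate always lies in the zero momentum state, which by Theorem
\ref{t2} would make the infinite cycles produce macroscopic ones.

The main open problem is the gas defined by a Schr\"odinger Hamiltonian. Our
arguments use that reversing one path, while keeping the others, preserves the
weight. This is true when the interaction depends only on the set $\sX$. It
fails when the Brownian bridges interact at equal times, because the reversal
changes the times at which a path meets the others. It would be interesting to
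know whether condensation still implies infinite cycles in that case.

\end{document}
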